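\documentclass{amsproc}
\usepackage{amssymb}

\DeclareMathOperator{\modul}{mod}
\DeclareMathOperator{\tw}{tw}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Modularity of graphs with sublinear separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Modularity, balanced separator, shallow minor, minor-free graph, random lift}

\begin{abstract}
We show that modularity tends to $1$ in every class of graphs with sublinear maximum degree whose $n$-vertex subgraphs have separators of size $o(n/\log\log n)$, and that this is false for $O(n/\log\log n)$. For $K_h$-minor-free graphs with $m$ edges and maximum degree $\Delta$ we obtain the optimal rate of convergence, $(h^2\Delta/m)^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

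\subsection{Modularity}

The modularity of Newman and Girvan \cite{NG} scores how well a graph splits into communities. A partition scores high when it cuts few edges and none of its parts is large.

Let $G=(V,E)$ be a simple graph with $m\geq1$ edges and maximum degree $\Delta(G)$. For $S\subseteq V$ we write $e(S)$ for the number of edges inside $S$, $\partial(S)$ for the number of edges leaving $S$, and $\deg(S)$ for the sum of the degrees in $S$.

\begin{definition}[Modularity, \cite{NG}]
The modularity of $G$ is
\[
\modul(G)=\max_{\mathcal A}\sum_{A\in\mathcal A}\left(\frac{e(A)}{m}-\left(\frac{\deg(A)}{2m}\right)^2\right),
\]
where $\mathcal A$ ranges over the partitions of $V$.
\end{definition}

The sum of the squared terms is the \emph{degree tax}. It is at most the largest of the numbers $\deg(A)/2m$.

\begin{definition}[Maximally modular class, \cite{MSV}]
A class $\mathcal C$ is maximally modular if $\modul(G)\to1$ as the number of edges of $G\in\mathcal C$ tends to infinity. It has sublinear maximum degree if $\Delta(G)/m\to0$ in the same sense.
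\end{definition}

The degree tax is at least $(\Delta(G)/2m)^2$, so the first property implies the second. We ask how sparse a class has to be for the converse to hold.

\subsection{Related work}

McDiarmid and Skerman \cite{MS} proved the converse for classes of bounded treewidth. Laso\'n and Sulkowska extended it as follows.

\begin{theorem}[\cite{LS}]\label{thm:LS}
If $\mathcal C$ excludes a minor and has sublinear maximum degree, then $\mathcal C$ is maximally modular.
\end{theorem}

Louf, McDiarmid and Skerman \cite{LMS} then showed that modularity is bounded away from $1$ exactly when some subgraph with a constant fraction of the edges is an expander. The degrees in this expander may be very uneven, so it remains to decide which sparse classes can contain one.

We use two standard measures of sparsity. A \emph{balanced separator} of an $n$-vertex graph is a set of vertices whose removal leaves components with at most $2n/3$ vertices. Let $s_{\mathcal C}(n)$ be the least $s$ such that every subgraph with at most $n$ vertices of a member of $\mathcal C$ has a balanced separator of size at most $s$. A minor has \emph{depth} $r$ if its branch sets induce graphs of radius at most $r$. Let $\omega_{\mathcal C}(r)$ be the supremum of those $h$ for which $K_h$ is a depth-$r$ minor of a member of $\mathcal C$. A class has \emph{bounded expansion} if the average degree of its depth-$r$ minors is bounded by a function of $r$, and \emph{polynomial expansion} if this function is a polynomial. The latter is equivalent to $s_{\mathcal C}(n)=O(n^{1-\beta})$ for some $\beta>0$ \cite{DN16}. With an excluded minor, $s_{\mathcal C}(n)=O(\sqrt n)$ \cite{AST} and $\omega_{\mathcal C}$ is bounded.

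When the degrees are bounded, $s_{\mathcal C}(n)=o(n)$ gives maximal modularity by repeated splitting. In general a small separator may meet most of the edges. The closest work on this difficulty is by Dvo\v{r}\'ak \cite{Dv}. For polynomial expansion and fixed $\varepsilon$, he finds a balanced edge separator of size $\varepsilon m$ after deleting $O(\log\log\cdots\log n)$ exceptional vertices, with any fixed number of logarithms. He conjectures that a bounded number of exceptions suffices, even for arbitrary vertex costs. Since $m/\Delta$ may grow arbitrarily slowly, his theorem does not extend Theorem~\ref{thm:LS} to polynomial expansion.

For $K_h$-minor-free graphs there are quantitative tools. Joret, Lochet and Seweryn \cite{JLS} found edge separators of size $O(h^{3/2}\sqrt{\Delta m})$, answering a question from \cite{LS}. Kolbe and Spalding-Jamieson \cite{KS} bounded the Laplacian eigenvalues optimally up to a factor $\log^2h$. Lin \cite{Lin} and, independently, Conroy, Le and Spalding-Jamieson \cite{CLS} obtained vertex separators of the optimal size $O(h\sqrt n)$.

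\subsection{Our results}

The main result replaces the excluded minor by either of two much weaker assumptions.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of graphs such that
\[
s_{\mathcal C}(n)=o\left(\frac{n}{\log\log n}\right)\qquad\text{or}\qquad \omega_{\mathcal C}(r)=2^{o(r)}.
\]
Then $\mathcal C$ is maximally modular if and only if it has sublinear maximum degree.
\end{theorem}

This covers all classes of polynomial expansion, and even of subexponential expansion. The case of bounded degree suggests that $s_{\mathcal C}(n)=o(n)$ should be enough. It is not, and in fact both assumptions are best possible.

\begin{theorem}\label{thm:sharp}
There is a class $\mathcal C$ of bounded expansion and sublinear maximum degree, with
\[
s_{\mathcal C}(n)=O\left(\frac{n}{\log\log n}\right)\qquad\text{and}\qquad \omega_{\mathcal C}(r)=2^{O(r)},
\]
which is not maximally modular.
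\end{theorem}

Finally, we determine the rate of convergence in Theorem~\ref{thm:LS}. All implied constants in the next statement are absolute.

\begin{theorem}\label{thm:rate}
Let $h\geq5$. Every $K_h$-minor-free graph $G$ with $m\geq1$ edges and maximum degree at most $\Delta$ satisfies
\[
1-\modul(G)=O\left((h^2\Delta/m)^{1/3}\right).
\]
For all $\Delta\geq4$ and $m\geq h^2\Delta$, this order is attained by a $K_h$-minor-free graph with $\Theta(m)$ edges and maximum degree at most $\Delta$.
\end{theorem}

For fixed $h$ the upper bound can also be derived from \cite{JLS}. We get the exact dependence on $h$ by a reduction to the vertex separators of \cite{Lin,CLS}. Theorems~\ref{thm:main} and~\ref{thm:sharp} do not use these papers.

\section{Proof of the main theorem}

We first collect the tools. The \emph{conductance} of a graph or multigraph without isolated vertices is
\[
\Phi(G)=\min_{\emptyset\neq S\subsetneq V}\frac{\partial(S)}{\min\{\deg(S),\deg(V\setminus S)\}}.
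\]
By $\lambda_2(G)$ we denote the second smallest eigenvalue of the normalized Laplacian.

\begin{theorem}[Cheeger's inequality, see \cite{Chung}]\label{thm:cheeger}
Every graph without isolated vertices satisfies $\lambda_2(G)/2\leq\Phi(G)\leq\sqrt{2\lambda_2(G)}$.
\end{theorem}

Separators and treewidth control each other.

\begin{theorem}[see \cite{RS}]\label{thm:RS}
For any nonnegative weights on the vertices of $G$, there is a set $X$ of at most $\tw(G)+1$ vertices such that each component of $G-X$ carries at most half of the total weight.
\end{theorem}

\begin{theorem}[\cite{DN19}]\label{thm:DN}
If every subgraph of $G$ has a balanced separator of size at most $s$, then $\tw(G)\leq15s$.
\end{theorem}

The next proposition shows that an expander violates both assumptions of Theorem~\ref{thm:main}, unless its vertices of nearly maximum degree are cheap to cut off. We join these vertices by short random walks. Measuring the congestion of paths by a sum of squares goes back to Biswal, Lee and Rao \cite{BLR}, and the random embedding of a subdivided clique in part (b) follows Korhonen and Lokshtanov \cite{KL}.

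\begin{proposition}\label{prop:top}
For every $\varphi\in(0,1]$ there are $c,C,N_0>0$ with the following property. Let $\Phi(G)\geq\varphi$, and let $U$ be a set of $N\geq N_0$ vertices, each of degree at least $\Delta(G)/2$, with $\deg(U)\geq\deg(V)/(2\log_2N)^2$. Then
\begin{enumerate}
\item[(a)] $G$ has a subgraph with at most $CN\log\log N$ vertices and treewidth at least $cN$;
\item[(b)] $G$ has a clique minor of order $\lfloor N^{1/5}\rfloor$ and depth at most $C\log N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Implied constants depend only on $\varphi$. Put $\pi(x)=\deg(x)/\deg(V)$ and $\alpha=\pi(U)$. Then $\pi(x)\leq2\alpha/N$ for all $x\in V$, and $\pi(u)\geq\alpha/(2N)$ for $u\in U$.

Let $P$ be the transition operator of the lazy random walk, which stays put with probability $1/2$. It is self-adjoint on $L^2(\pi)$. By Theorem~\ref{thm:cheeger}, its norm on the functions of mean zero is at most $\rho=1-\varphi^2/4$. Hence the stationary walk $X_0,\dots,X_\ell$ satisfies
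\begin{equation}\label{eq:mix}
\left|\Pr(X_0\in A,\ X_\ell\in B)-\pi(A)\pi(B)\right|\leq\rho^\ell\sqrt{\pi(A)\pi(B)}.
\end{equation}

Suppose that $\rho^\ell\leq\alpha^2/100$, and let $W$ be this walk conditioned on $X_0,X_\ell\in U$. By \eqref{eq:mix} the condition has probability between $0.99\alpha^2$ and $1.01\alpha^2$. Let $p(x)$ be the probability that $W$ visits $x$, and let $f$ be the indicator of $U$. By reversibility,
\[
p(x)\leq\frac{\pi(x)g(x)}{0.99\alpha^2},\qquad\text{where}\quad g=\sum_{t=0}^{\ell}(P^tf)(P^{\ell-t}f).
\]
We have $0\leq P^tf\leq1$ and $\|P^tf-\alpha\|\leq\rho^t\sqrt\alpha$ in $L^2(\pi)$. Therefore
\[
\|(P^tf)(P^{\ell-t}f)\|\leq\alpha\|P^tf\|+\|P^{\ell-t}f-\alpha\|\leq\alpha^2+\rho^t\alpha^{3/2}+\rho^{\ell-t}\alpha^{1/2}.
\]
Sum this over $t\leq\ell/2$, using $\rho^{\ell/2}\leq\alpha$. The other terms are symmetric, so $\|g\|=O(\ell\alpha^2+\alpha^{3/2})$. It follows that
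\begin{equation}\label{eq:cong}
\sum_xp(x)^2\leq\frac{2\alpha}{N}\cdot\frac{\|g\|^2}{(0.99\alpha^2)^2}=O\left(\frac{1+\ell^2\alpha}{N}\right).
\end{equation}

(a) Take the least $\ell$ with $\rho^\ell\leq\alpha^2/100$. Then $\ell=O(\log(10/\alpha))$, so $\ell=O(\log\log N)$ and $\ell^2\alpha=O(1)$. Sample $72N$ independent copies of $W$, and let $b(x)$ count those that visit $x$. By \eqref{eq:cong} and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:load}
\sum_xb(x)(b(x)-1)=O(N).
\end{equation}
Call $A\subseteq U$ \emph{balanced} if $\alpha/4\leq\pi(A)\leq3\alpha/4$. By \eqref{eq:mix}, the walk $W$ has exactly one end in a given balanced set with probability at least $2(3/16-1/100)/1.01>1/3$. By Hoeffding's inequality \cite{Ho}, the probability that fewer than $18N$ of the samples do so is at most $\exp(-N)$. As $2^N\exp(-N)<1/2$, we can fix samples which satisfy \eqref{eq:load} and such that every balanced set contains exactly one end of at least $18N$ of them.

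Let $F$ be the union of $U$ and the sampled walks. It has $O(N\log\log N)$ vertices. Apply Theorem~\ref{thm:RS} to $F$, with weight $\pi$ on $U$ and zero elsewhere, to get a set $X$. The components of $F-X$ and the single vertices of $X$ divide $U$ into pieces of weight at most $\alpha/2$. Some union $A$ of pieces is balanced, and each walk with exactly one end in $A$ meets $X$. By the Cauchy--Schwarz inequality and \eqref{eq:load},
\[
18N\leq\sum_{x\in X}b(x)\leq|X|+\Big(|X|\sum_xb(x)(b(x)-1)\Big)^{1/2}\leq|X|+O\big(\sqrt{|X|N}\big).
\]
Thus $\tw(F)+1\geq|X|=\Omega(N)$.

(b) Now take the least $\ell$ with $\rho^\ell\leq\alpha^2/(100N)$, so that $\ell=O(\log N)$. Let $\nu=\pi/\alpha$ on $U$. By \eqref{eq:mix}, for all $u,v\in U$ the walk $W$ goes from $u$ to $v$ with probability at least $\nu(u)\nu(v)/2$.

Let $h=\lfloor N^{1/5}\rfloor$, and let $J$ be $K_h$ with each edge subdivided twice. Map the vertices of $J$ to $U$ independently with law $\nu$. Then, independently for each edge of $J$, sample $W$ conditioned on joining the images of its ends. Each of these walks visits $x$ with probability at most $2p(x)$, and walks of disjoint edges are independent. By \eqref{eq:cong}, the expected number of pairs of disjoint edges whose walks meet is $O(h^4\ell^2/N)=o(1)$. Fix an outcome with no such pair.

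For a vertex $i$ of $K_h$, let $B_i$ be the union of the walks of the edges of $J$ at $i$. The $B_i$ are disjoint and have radius at most $\ell$. For $i<j$, the walk of the middle edge between $i$ and $j$ meets $B_i$ and $B_j$. It avoids the other sets $B_k$ and the other middle walks. Take in it a path from $B_i$ to $B_j$ whose interior avoids both, and add this interior to $B_i$. The enlarged sets form a $K_h$ minor of depth $2\ell$.
\end{proof}

We combine this with the recursive cutting and the charging argument of \cite{LS}. The new step applies when the recursion reaches an expander: we cut off its vertices of nearly maximum degree and go on. The costs of these steps form a convergent series.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was noted in the introduction. For sufficiency, fix $\varepsilon\in(0,1)$ and put $\varphi=\varepsilon/(2\log_2(2/\varepsilon))$.

Suppose that a subgraph of a member of $\mathcal C$ and a set of $N$ of its vertices satisfy the assumptions of Proposition~\ref{prop:top}. With Theorem~\ref{thm:DN} we obtain
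\[
cN\leq15\,s_{\mathcal C}(\lfloor CN\log\log N\rfloor)\qquad\text{and}\qquad\lfloor N^{1/5}\rfloor\leq\omega_{\mathcal C}(\lceil C\log N\rceil).
\]
By the assumption on $\mathcal C$, one of these inequalities fails for all $N\geq N_1$, for some $N_1\geq N_0$. Choose $k_0$ such that
\[
\sum_{k\geq k_0}k^{-2}\leq\frac\varepsilon2\qquad\text{and}\qquad\frac{\varepsilon2^k}{k^2}\geq2^{k/2}\geq N_1\quad\text{for all }k\geq k_0.
\]
We show that $\modul(G)\geq1-4\varepsilon$ whenever $G\in\mathcal C$ and $\Delta(G)\leq2^{-k_0}m$.

Start with the partition $\{V\}$. As long as some part $A$ has $e(A)\geq\varepsilon m$, put $G'=G[A]$ and apply the first available rule.
\begin{enumerate}
\item[(i)] If $G'$ is disconnected, split $A$ into components.
\item[(ii)] If $\Phi(G')<\varphi$, split $A$ into $S$ and $A\setminus S$, where $\deg_{G'}(S)\leq e(A)$ and $\partial_{G'}(S)<\varphi\deg_{G'}(S)$.
\item[(iii)] Otherwise let $k\geq k_0$ be the integer with $2^{-k-1}m<\Delta(G')\leq2^{-k}m$. Make each vertex of $U=\{v\in A:\deg_{G'}(v)>2^{-k-1}m\}$ a separate part.
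\end{enumerate}
Each rule refines the partition, so the process stops.

In rule (ii), pay for the cut edges by charging $\varphi\deg_G(v)$ to each $v\in S$. Since $e(S)\leq e(A)/2$, a vertex is charged at most $\log_2(2/\varepsilon)$ times. So this rule cuts at most $2m\varphi\log_2(2/\varepsilon)=\varepsilon m$ edges in total.

In rule (iii) we claim that $\deg_{G'}(U)\leq2e(A)/k^2$. Otherwise $N=|U|\geq\varepsilon2^k/k^2\geq2^{k/2}$. Then $N\geq N_1$ and $k\leq2\log_2N$, so $G'$ and $U$ satisfy the assumptions of Proposition~\ref{prop:top}, contrary to the choice of $N_1$. After this step, all later parts inside $A$ induce graphs of maximum degree at most $2^{-k-1}m$. Hence the parts to which rule (iii) is applied with a given $k$ are disjoint. So this rule cuts at most $\sum_{k\geq k_0}2m/k^2\leq\varepsilon m$ edges in total.

The final partition cuts at most $2\varepsilon m$ edges. Each of its parts has $\deg(A)=2e(A)+\partial(A)\leq4\varepsilon m$, so the degree tax is at most $2\varepsilon$.
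\end{proof}

\section{Proof of sharpness}

Our upper bounds on modularity come from the following variant of \cite[Proposition 1.2]{LMS}. The \emph{subdivision} of a loopless multigraph is the simple graph obtained by subdividing each edge once.

\begin{lemma}\label{lem:upper}
Let $Q$ be a loopless multigraph with $\Phi(Q)\geq\varphi>0$, and let $G$ consist of $j$ disjoint copies of its subdivision. Then $\modul(G)\leq1-\min\{\varphi/3,1/j\}$.
\end{lemma}

\begin{proof}
Let $S$ be a set of vertices of the subdivision and $S_0=S\cap V(Q)$. Passing to the complement, assume that $S_0$ has at most half of the total degree of $Q$. Then $\partial(S)\geq\partial_Q(S_0)\geq\varphi\deg(S_0)$, so $\deg(S)\leq2\deg(S_0)+\partial(S)\leq3\partial(S)/\varphi$. Thus the subdivision has conductance at least $\varphi/3$.

Suppose that a partition of $V(G)$ divides the total degree of one copy in proportions $x_A$, and put $y=\sum_Ax_A^2$. At least a fraction $\frac\varphi3\sum_Ax_A(1-x_A)=\frac\varphi3(1-y)$ of the edges of this copy is cut. The copy also adds at least $y/j^2$ to the degree tax. So each copy lowers the score by at least $\frac1j\min\{\varphi/3,1/j\}$.
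\end{proof}

We will build a tower of expanders, each covering the previous one, and take each vertex class of our graph from a different floor. As in the construction of Pyber, R\"odl and Szemer\'edi \cite{PRS}, the edges are then spread over many scales of degrees.

Put $d=2018$, so that $d-1$ is a prime congruent to $1$ modulo $4$. We start from the Ramanujan graphs of Lubotzky, Phillips and Sarnak.

\begin{theorem}[\cite{LPS}]\label{thm:LPS}
For infinitely many $k$ there is a $d$-regular graph on $k$ vertices with $\lambda_2\geq1/2$ and girth $\Omega(\log k)$.
\end{theorem}

A \emph{$q$-lift} of a graph $H$ replaces each vertex by a \emph{fibre} of $q$ vertices, and each edge by a perfect matching between the two fibres. The expansion of random lifts was studied by Amit and Linial \cite{AL} and by Addario-Berry and Griffiths \cite{AG}, among others. We need $H$ to be much larger than $q$, and we prove the estimates directly.

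For a set $S$ of vertices of a lift, let $s_v$ be the number of its vertices over $v$. Its \emph{support} is $\{v:s_v>0\}$. Put $x_v=s_v/q$ and
\[
\Lambda(S)=\sum_vs_v\ln\frac1{x_v},\qquad\Psi(S)=\sum_{uv}\left(\max\{s_u,s_v\}-\frac{s_us_v}{q}\right),
\]
where the sums run over the vertices and edges of $H$ within the support. Let $e_{uv}$ count the edges inside $S$ over $uv$. Call $S$ \emph{$\beta$-critical} if it is inclusion-minimal with $e(S)>\beta|S|$.

\begin{lemma}\label{lem:lift}
For every $q$, every $d$-regular graph $H$ has a $q$-lift in which, for all $\beta>0$, all $\beta$-critical sets satisfy
\begin{equation}\label{eq:lift}
(\beta-1)\Lambda(S)\leq\Psi(S)+18|S|+\ln|V(H)|.
\end{equation}
\end{lemma}

\begin{proof}
Choose the matchings uniformly and independently. For a fixed $S$, put $t_v=\ln(1/x_v)$ and $Z(S)=\sum_{uv}e_{uv}\max\{t_u,t_v\}$. The variable $e_{uv}$ is hypergeometric, so its exponential moments are at most the binomial ones \cite[Theorem 4]{Ho}. If $s_u\geq s_v$, this gives
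\[
\mathbb E\exp(t_ve_{uv})\leq(2-x_v)^{s_u}\leq\exp(s_u(1-x_v)).
\]
Hence $\mathbb E\exp Z(S)\leq\exp\Psi(S)$.

Consider the sets $S$ of size $s\geq1$ with connected support. The support is traced by a walk of length less than $2s$, so it can be chosen in at most $|V(H)|d^{2s}$ ways. There are then at most $2^s$ choices of the numbers $s_v$, and $\prod_v\binom q{s_v}\leq\exp(s+\Lambda(S))$ choices of $S$. Since $4d^2\leq\exp(17)$, summing over all such sets gives
\[
\mathbb E\sum_S\exp\big(Z(S)-\Psi(S)-\Lambda(S)-18|S|\big)\leq|V(H)|\sum_{s\geq1}2^{-s}=|V(H)|.
\]
Fix a lift in which the sum, and hence each term, is at most $|V(H)|$.

Let $S$ be $\beta$-critical. By minimality it induces a connected graph, and each $S'\subseteq S$ meets at least $\beta|S'|$ of the edges inside $S$. Apply this to the set of vertices of $S$ over $\{v:t_v>t\}$ and integrate over $t\geq0$. We get $Z(S)\geq\beta\Lambda(S)$, and \eqref{eq:lift} follows.
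\end{proof}

Let $H_0$ be a graph from Theorem~\ref{thm:LPS} with vertex set $\{1,\dots,k\}$ and girth $g$, where $k$ is sufficiently large. Put
\[
\delta=k^{-2},\qquad\theta=2^{-k^5},\qquad q=\theta^{-2k}.
\]
For $j=1,\dots,k$, let $H_j$ be a $q$-lift of $H_{j-1}$ given by Lemma~\ref{lem:lift}.

\begin{proposition}\label{prop:tower}
The graphs $H_j$ have the following properties.
\begin{enumerate}
\item[(a)] If $S\subseteq V(H_j)$ and $|S|\leq(\theta q)^j$, then $e(S)\leq(1+j\delta)|S|$.
\item[(b)] $\lambda_2(H_j)\geq10^{-5}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both hold for $j=0$, and we use induction. Note that $|V(H_{j-1})|=kq^{j-1}$ and $\theta q\geq\sqrt q$.

(a) Suppose that $S$ is $(1+j\delta)$-critical and has size $s\leq(\theta q)^j$. Let $R$ be a subset of its support with $|R|\leq(\theta q)^{j-1}$. As $e_{uv}\leq\min\{s_u,s_v\}$, the induction hypothesis gives
\[
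\sum_{uv\text{ inside }R}e_{uv}\leq\sum_{t=1}^{q}e(\{v\in R:s_v\geq t\})\leq(1+(j-1)\delta)s<e(S)-\delta s.
\]
In particular $R$ cannot be the whole support. So $s>(\theta q)^{j-1}$, and therefore $\ln|V(H_{j-1})|\leq\ln(ks^2)\leq s\ln k$.

The set $R=\{v:x_v\geq\theta\}$ has size at most $s/(\theta q)\leq(\theta q)^{j-1}$. Thus more than $\delta s$ edges inside $S$ have an end which is not over $R$, and at least $\delta s/d$ vertices of $S$ are not over $R$. Hence $\Lambda(S)\geq(\delta s/d)\ln(1/\theta)$. Since $\Psi(S)\leq ds$, inequality \eqref{eq:lift} yields
\[
\frac{k\ln2}{d}=\frac{\delta^2}{d}\ln\frac1\theta\leq d+18+\ln k,
\]
which is false for large $k$.

(b) We first show that
\begin{equation}\label{eq:rel}
\partial(S)\geq d|S|/100\qquad\text{whenever }x_v\leq2/3\text{ for all }v.
\end{equation}
A counterexample has $e(S)>0.495d|S|$, so there is one which is $0.495d$-critical. By (a), its size $s$ exceeds $(\theta q)^j$, whence $\ln|V(H_{j-1})|\leq2\ln s\leq s$. For $0<x\leq2/3$ we have $1-x\leq\frac56\ln\frac1x$ and $1\leq\frac52\ln\frac1x$. In particular $s\leq\frac52\Lambda(S)$. Moreover $\sum_{uv}|s_u-s_v|\leq\partial(S)$ and
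\[
\max\{s_u,s_v\}-\frac{s_us_v}q\leq\frac{s_u(1-x_u)+s_v(1-x_v)}2+|s_u-s_v|.
\]
Therefore $\Psi(S)\leq\frac{5d}{12}\Lambda(S)+\frac{ds}{100}\leq0.442d\Lambda(S)$. Now \eqref{eq:lift} gives $0.495d-1\leq0.442d+47.5$, which is false. This proves \eqref{eq:rel}.

For a function $f$ on $V(H_j)$, put $\mathcal E(f)=\sum_{yz\in E(H_j)}(f(y)-f(z))^2$ and $\|f\|^2=\sum_yf(y)^2$. Suppose that $w\geq0$ is nonzero on at most $2q/3$ vertices of each fibre. Applying \eqref{eq:rel} to the sets $\{w^2>t\}$, and then the Cauchy--Schwarz inequality, we get
\[
\frac d{100}\|w\|^2\leq\sum_{yz\in E(H_j)}|w(y)^2-w(z)^2|\leq\sqrt{2d\,\mathcal E(w)}\,\|w\|.
\]
So $\mathcal E(w)\geq d\|w\|^2/20000$.

The functions constant on fibres and the functions with zero sum on each fibre form complementary orthogonal subspaces, invariant under the Laplacian. The first carries the spectrum of $H_{j-1}$. Let $f$ lie in the second, and let $a_i$ be the function which on each fibre equals the $i$th smallest value of $f$ there. Matching two fibres in increasing order minimizes the sum of squared differences, so $\sum_{i=1}^q\mathcal E(a_i)\leq q\mathcal E(f)$. Hence $\mathcal E(a_i)\leq4\mathcal E(f)$ for some $i\in[q/3,2q/3]$. The previous paragraph applies to the positive and negative parts $w_+,w_-$ of $f-a_i$. By orthogonality,
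\[
5\mathcal E(f)\geq\mathcal E(f-a_i)\geq\mathcal E(w_+)+\mathcal E(w_-)\geq\frac{d\|f-a_i\|^2}{20000}\geq\frac{d\|f\|^2}{20000}.
\]
This proves (b).
\end{proof}

We can now define the example. The \emph{level} of a vertex of $H_i$ is its image in $V(H_0)=\{1,\dots,k\}$. For a vertex $x$ of $H_i$ of level $j\leq i$, let $\psi(x)$ be its image in $H_j$. The multigraph $Q$ has as vertices the $q^j$ vertices of level $j$ in $H_j$, for $j=1,\dots,k$. It has one edge $\psi(x)\psi(y)$ for each edge $xy$ of $H_k$. Adjacent vertices have different levels, so there are no loops. Let $G_k$ be the subdivision of $Q$.

Let $Q_j$ be the part of $Q$ induced by the levels $j,\dots,k$. The covering maps send its vertices and edges to those of $H_j$, and this is a homomorphism $Q_j\to H_j$.

\begin{lemma}\label{lem:forest}
Let $F\subseteq Q_j$ have at most $n$ vertices, where $n\geq2$. If the images of its vertices and edges form a forest in $H_j$, then $\tw(F)=O(n/\log n)$.
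\end{lemma}

\begin{proof}
We first show that $\tw(F')<|V(T)|$ whenever $F'\subseteq Q_j$ is mapped into a tree $T\subseteq H_j$. For $j\leq i\leq k$, the preimage of $T$ in $H_i$ consists of disjoint copies of $T$. Arrange all these copies into a rooted tree, the parent of a copy in $H_i$ being its image in $H_{i-1}$. To a copy $T'$ in $H_i$ assign the bag of all $\psi(x)$, where $x\in V(T')$ has level between $j$ and $i$. A vertex of $F'$ of level $i$ lies on exactly one copy in $H_i$, and it belongs precisely to the bags of this copy and its descendants. An edge of $F'$ comes from an edge of a copy in $H_k$, whose bag contains both its ends. So the bags, restricted to $V(F')$, form a tree decomposition of $F'$.

Now root each tree of the image of $F$, and put $b=\lceil\frac12\log_dn\rceil$. For some residue modulo $b$, at most $n/b$ vertices of $F$ have an image whose depth has this residue. Delete them. Each remaining component is mapped into a tree with at most $d^b\leq d\sqrt n$ vertices. Thus $\tw(F)\leq n/b+d\sqrt n$.
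\end{proof}

\begin{proposition}\label{prop:tw}
Every subgraph of $G_k$ with $n\geq16$ vertices has treewidth $O(n/\log\log n)$, uniformly in $k$.
\end{proposition}

\begin{proof}
The subgraph arises from some $F\subseteq Q$ with at most $n$ vertices and at most $n$ edges, by subdividing and adding vertices of degree at most one. So its treewidth is at most $\max\{\tw(F),2\}$. Since $\log|V(G_k)|=O(k^7)$, we have $\log\log n=O(\log k)=O(g)$. It therefore suffices to delete $O(n/g)$ vertices of $F$ so that Lemma~\ref{lem:forest} applies to each remaining component.

Let $j\in\{1,\dots,k\}$ be the largest index with $(\theta q)^j<n$, or $j=1$ if there is none. Delete the vertices of levels below $j$. If $j>1$, then $n>\theta^kq^j=q^{j-1/2}$, so their number is at most $2q^{j-1}\leq2n/\sqrt q\leq n/g$. What remains lies in $Q_j$.

A cycle in $H_j$, or a path between distinct vertices of level $j$, projects to a closed non-backtracking walk in $H_0$. So it has length at least $g$. Hence the vertices of $H_j$ within distance $r=\lfloor g/3\rfloor$ of level $j$ induce a forest. For some $i\in\{1,\dots,r\}$, at most $n/r$ remaining vertices have an image at distance exactly $i$ from level $j$. Delete them. This separates the part $F_1$ at smaller distances from the part $F_2$ at larger distances, and Lemma~\ref{lem:forest} applies to $F_1$.

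The part $F_2$ has no vertex of level $j$. If it is nonempty, then $j<k$ and $F_2\subseteq Q_{j+1}$. Its image $Y$ in $H_{j+1}$ has at most $n\leq(\theta q)^{j+1}$ vertices. Consider a connected subgraph of $Y$ with $a$ vertices and $b$ edges. If it is not a tree, then $b\geq a\geq g$, and Proposition~\ref{prop:tower}(a) gives $b-a+1\leq a/k+1\leq2b/g$. So a maximal forest in any subgraph of $Y$ omits at most a fraction $2/g$ of its edges.

Weight each edge of $Y$ by the number of its preimages in $F_2$. Build a spanning forest greedily, from the heaviest edge down. For every $t$ it contains a maximal forest of the edges of weight at least $t$. Summing over $t=1,2,\dots$, the omitted edges have total weight at most $2n/g$. Delete one end of each of their preimages. The rest of $F_2$ is mapped to a forest in $H_{j+1}$, so Lemma~\ref{lem:forest} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
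Let $\mathcal C$ consist of the graphs $G_k$. The graph $G_k$ has $m=dkq^k$ edges and maximum degree $dq^{k-1}=m/(kq)$, which is sublinear. Each cut of $Q$ pulls back to a cut of $H_k$ with the same size and the same degree sums. By Proposition~\ref{prop:tower}(b) and Theorem~\ref{thm:cheeger}, $\Phi(Q)\geq5\cdot10^{-6}$. So $\modul(G_k)\leq1-10^{-6}$ by Lemma~\ref{lem:upper}. The bound on $s_{\mathcal C}$ follows from Proposition~\ref{prop:tw} and Theorem~\ref{thm:RS}.

To bound the expansion and $\omega_{\mathcal C}$, we show that each depth-$r$ minor of $G_k$ has a vertex of degree at most $d^{2r+1}$. A branch set avoiding $V(Q)$ is a single vertex of degree two, so assume there is none. Choose in each branch set a vertex of $Q$ of the smallest level. Let $z$ be a chosen vertex of the largest level, and let $u$, of level $j$, be chosen in an adjacent branch set. The two branch sets contain a path of length at most $4r+1$ from $z$ to $u$. It corresponds to a path of length at most $2r$ in $Q_j$. By unique lifting of walks to $H_j$, the vertex $u$ is determined by $z$ and the image of this path in $H_0$. There are at most $d^{2r+1}$ such images.
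\end{proof}

\section{Proof of the rate for minor-free graphs}

\begin{theorem}[\cite{Lin}, see also \cite{CLS}]\label{thm:Lin}
For $h\geq3$, every $K_h$-minor-free graph on $n$ vertices has a balanced separator of size at most $14h\sqrt n$.
\end{theorem}

We apply this to a minor of $G$ with $O(m/\Delta)$ vertices, each of which accounts for $O(\Delta)$ edges. The minor is built by the rounding method of Lenstra, Shmoys and Tardos \cite{LST}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\tau=(h^2\Delta/m)^{1/3}$. We may assume that $\tau\leq1$.

\emph{Upper bound.} Take a maximal family of disjoint connected vertex sets $C$ with $\Delta\leq\deg(C)<2\Delta$, and call them \emph{cores}. There are at most $2m/\Delta$ of them. Call the components of the rest of $G$ \emph{remnants}. Each remnant $R$ has $\deg(R)<\Delta$, as otherwise we could grow another core inside it.

We assign each remnant with $\partial(R)>0$ to an adjacent core. Form the bipartite graph of cores and such remnants, weighting a pair by the number of edges between them. While the edges of positive weight contain a cycle, shift weight alternately along it until some weight vanishes. This keeps the total weight at every node and ends with a forest. Root each tree at a core. Assign a remnant to its parent if it is a leaf, and to one of its children otherwise. A core receives leaves with $\sum\partial(R)\leq2\Delta$ and at most one other remnant. So its remnants have $\sum\partial(R)\leq3\Delta$.

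Contract each core together with its remnants, and discard the unassigned remnants. We get a $K_h$-minor-free graph $M$ on at most $2m/\Delta$ vertices. Give the vertex obtained from a set $A$ the weight $\deg(A)/2m$. By Theorems~\ref{thm:Lin}, \ref{thm:DN} and~\ref{thm:RS}, removing $O(h\sqrt n)$ vertices splits any $n$-vertex subgraph of $M$ into components of at most half its weight. Do this repeatedly to all components of weight above $\tau$, and let $X$ be the set of removed vertices. The split components with weight in $(2^i\tau,2^{i+1}\tau]$ are disjoint, and there are at most $2^{-i}/\tau$ of them. By the Cauchy--Schwarz inequality,
\[
|X|=O\bigg(h\sum_{i\geq0}\sqrt{\frac{m}{2^i\tau\Delta}}\bigg)=O\left(\frac{\tau m}{\Delta}\right).
\]
Take as parts the sets corresponding to the components of $M-X$, and each core or remnant not covered by them. At most $5\Delta|X|=O(\tau m)$ edges are cut. The degree tax is at most $\max\{\tau,\Delta/m\}=\tau$.

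\emph{Lower bound.} Put $j=\lceil2/\tau\rceil$. If $h<20$, let $a=1$ and let $Y$ be a single vertex. Otherwise let $a=2\lfloor h^2/100\rfloor$, and let $Y$ be a cubic graph on $a$ vertices with $\lambda_2(Y)=\Omega(1)$. Such graphs exist by \cite{Bo} and Theorem~\ref{thm:cheeger}. Draw on the sphere disjoint $j\times j$ grids, one for each vertex of $Y$. For each edge of $Y$, join a side of one grid to a side of the other by a perfect matching drawn along a new handle, using no side twice. The resulting graph $\Gamma$ has maximum degree at most $4$. Its genus is at most $|E(Y)|<(h-3)(h-4)/12$, which by Euler's formula is less than the genus of $K_h$.

Let $S\subseteq V(\Gamma)$ have density $x_v$ in the grid of $v$, and overall density $\sigma$. Call a path \emph{mixed} if it meets both $S$ and its complement. For $y\in S$ and $z\notin S$ in one grid, the row of $y$ or the column of $z$ is mixed. Counting such pairs shows that the grid has at least $jx_v(1-x_v)$ mixed rows and columns.

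For an edge $uv$ of $Y$, the two grids are covered by $j$ disjoint paths, each made of a matching edge and a row or column of each grid. At least $j|x_u-x_v|$ of them are mixed. Over all $uv$, each edge of $\Gamma$ lies on at most two such paths. Hence
\[
\frac{3\partial(S)}j\geq\sum_vx_v(1-x_v)+\sum_{uv\in E(Y)}(x_u-x_v)^2.
\]
The last sum is $\Omega(\sum_v(x_v-\sigma)^2)$, and $\sum_vx_v(1-x_v)+\sum_v(x_v-\sigma)^2=a\sigma(1-\sigma)$. As $\Gamma$ has $aj^2$ vertices, we conclude that $\Phi(\Gamma)=\Omega(1/j)$.

Replace each edge of $\Gamma$ by $\lfloor\Delta/4\rfloor$ parallel edges, which changes neither the conductance nor the genus. Let $G$ consist of $j$ disjoint copies of the subdivision of this multigraph. Then $G$ is $K_h$-minor-free, has maximum degree at most $\Delta$, and has $\Theta(aj^3\Delta)=\Theta(m)$ edges. By Lemma~\ref{lem:upper}, $1-\modul(G)=\Omega(1/j)=\Omega(\tau)$.
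\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L.~Addario-Berry and S.~Griffiths, The spectrum of random lifts, arXiv:1012.4097.

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{AL} A.~Amit and N.~Linial, Random lifts of graphs: edge expansion, \emph{Combin. Probab. Comput.} 15 (2006).

\bibitem{BLR} P.~Biswal, J.~R.~Lee and S.~Rao, Eigenvalue bounds, spectral partitioning, and metrical deformations via flows, \emph{J. ACM} 57 (2010).

\bibitem{Bo} B.~Bollob\'as, The isoperimetric number of random regular graphs, \emph{European J. Combin.} 9 (1988).

\bibitem{Chung} F.~Chung, \emph{Spectral Graph Theory}, Amer. Math. Soc., 1997.

\bibitem{CLS} J.~Conroy, H.~Le and J.~Spalding-Jamieson, $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$, arXiv:2611.00663.

\bibitem{Dv} Z.~Dvo\v{r}\'ak, On weighted sublinear separators, arXiv:2007.11853.

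\bibitem{DN16} Z.~Dvo\v{r}\'ak and S.~Norin, Strongly sublinear separators and polynomial expansion, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{DN19} Z.~Dvo\v{r}\'ak and S.~Norin, Treewidth of graphs with balanced separations, \emph{J. Combin. Theory Ser. B} 137 (2019).

\bibitem{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).

\bibitem{JLS} G.~Joret, W.~Lochet and M.~T.~Seweryn, Edge separators for graphs excluding a minor, arXiv:2212.10998.

\bibitem{KS} B.~Kolbe and J.~Spalding-Jamieson, On eigenvalue bounds for bounded genus graphs and minor-free graphs, arXiv:2608.27179.

\bibitem{KL} T.~Korhonen and D.~Lokshtanov, Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results, \emph{Proc. SODA}, 2024.

\bibitem{LS} M.~Laso\'n and M.~Sulkowska, Modularity of minor-free graphs, \emph{J. Graph Theory} 102 (2023); arXiv:2102.07253.

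\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys and \'E.~Tardos, Approximation algorithms for scheduling unrelated parallel machines, \emph{Math. Programming} 46 (1990).

\bibitem{Lin} X.~Lin, On separators in $K_h$-minor-free graphs, arXiv:2610.40270.

\bibitem{LMS} B.~Louf, C.~McDiarmid and F.~Skerman, Modularity and graph expansion, arXiv:2312.07521.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988).

\bibitem{MS} C.~McDiarmid and F.~Skerman, Modularity of regular and treelike graphs, \emph{J. Complex Networks} 6 (2018).

\bibitem{MSV} F.~de Montgolfier, M.~Soto and L.~Viennot, Asymptotic modularity of some graph classes, \emph{Proc. ISAAC}, 2011.

\bibitem{NG} M.~E.~J.~Newman and M.~Girvan, Finding and evaluating community structure in networks, \emph{Phys. Rev. E} 69 (2004).

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi, Dense graphs without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995).

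\bibitem{RS} N.~Robertson and P.~Seymour, Graph minors. II. Algorithmic aspects of tree-width, \emph{J. Algorithms} 7 (1986).

\end{thebibliography}

\end{document}
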